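\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\s}{\mathbb S}
\newcommand{\cc}{\mathfrak c}
\newcommand{\RP}{\R\mathrm P^2}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Pf}{Pf}

\begin{document}

\title[Sharply transitive groups of rotations]
{A sharply transitive group of rotations of the seven-dimensional sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $d$ divisible by four, the group $\SO(d)$ has a subgroup acting sharply transitively on the unit sphere. Hence there are near-fields of all these dimensions over the reals: the list $1,2,4$ of Frobenius, Kalscheuer and Tits does not survive when continuity is dropped. The same construction turns the closed manifold $\RP\times\s^7$ into a compact right topological group which has no Haar measure. The groups are built by a transfinite recursion, controlled by unique factorization on the cone of pure spinors.
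\end{abstract}

\maketitle

\section{Introduction}

Let a group $\Gamma$ act on a set $X$. The action is {\em sharply transitive} if for all $x,y\in X$ exactly one element of $\Gamma$ takes $x$ to $y$. A choice of base point then makes $X$ a group. When $\Gamma\subseteq\GL_d(K)$ and $X=K^d\setminus\{0\}$, the resulting multiplication on $K^d$ satisfies the axioms of a skew field, except possibly one of the distributive laws. This is a {\em near-field} of dimension $d$ over $K$. We are interested in the values of $d$ which occur for $K=\R$.

For skew fields they are $1$, $2$ and $4$, by the theorem of Frobenius. Kalscheuer \cite{K} and Tits \cite{T1} showed that the same is true of near-fields with continuous multiplication, that is, of closed subgroups of $\GL_d(\R)$. Over the complex numbers no continuity is needed: Cherlin, Grundh\"ofer, Nesin and V\"olklein \cite{CGNV} proved that $d\leq 2$ whenever $K$ is algebraically closed. In particular, no subgroup of $\mathrm U(n)$, $n\geq 3$, closed or not, is sharply transitive on the sphere. In the other direction, Zassenhaus \cite{Z} obtained exotic finite-dimensional near-fields by a generic construction in which the ground field is enlarged as well. As far as we know, it has remained undecided whether the list $1,2,4$ is complete for arbitrary real near-fields.

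A second question concerns a compact Hausdorff space $X$ on which $\Gamma$ acts sharply transitively by homeomorphisms. This amounts to a {\em compact right topological group}, a group structure on $X$ with continuous right translations. If the elements whose left translations are continuous form a dense set, as they do in the enveloping groups of distal flows, then there is a unique right invariant regular Borel probability measure, called the Haar measure. This goes back to Milnes and Pym \cite{MP}; see also \cite{MN}. Harmonic analysis on such groups rests on this measure \cite{LL}, and these works leave open whether every compact right topological group has one.

We answer both questions in the negative. For $d=8,12,16,\ldots$ there is a subgroup of $\SO(d)$ acting sharply transitively on $\s^{d-1}$ (Theorem \ref{t:sphere}), and so there is a real near-field of dimension $d$ (Corollary \ref{c:near}). Thus $\s^{11}$, which is not even an $H$-space \cite{A}, has a group structure in which all translations on one side are rotations. Also, $\RP\times\s^7$ is a right topological group with real analytic right translations and without a Haar measure (Theorem \ref{t:haar}).

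Free groups acting freely on odd-dimensional spheres were found by Dekker \cite{D}, Deligne and Sullivan \cite{DS} and Borel \cite{B}. To achieve transitivity, we repeatedly adjoin a generic rotation $t$ taking $x$ to $y$, where $x,y$ lie in different orbits. Adding one generator for each such pair is a familiar scheme (see \cite{Z,RST}), and the use of limits of rank one to study words in matrices is borrowed from \cite{T2}. The difficulty is that $y$ is not generic: it may be related in any way to the rotations already chosen. Nevertheless, no word in $t$ and these rotations may acquire a fixed vector. We deal with this by means of a class function which distinguishes a rotation from its mirror image. A multiplicative independence property of its values excludes fixed vectors, and it turns out to reproduce itself at each step.

The dimensions $d\equiv 2\pmod 4$ are not covered by our method. They are among the questions collected in the last section.

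\section{Pure spinors}

The material of this section is standard; see \cite{C} for spinors and \cite{VP} for the coordinate rings.

\subsection{}
Throughout, $d=2n$, where $n\geq 4$ is {\em even}. Let $\s$ be the unit sphere of $\R^d$, and let $V=\C^d$ carry the complex bilinear extension $(\cdot,\cdot)$ of the scalar product. The compact group $\SO(d)$ is Zariski dense in $\SO(V)$. For $z\in\s$, write $s_z$ for the reflection in $z^\perp$.

The double cover $G=\Spin(V)$ of $\SO(V)$ lies in the Clifford algebra, where $v^2=(v,v)$. We use the same letter for a rotation and for a chosen lift of it to $G$. If $g\in G$ and $z,z'\in\s$, then the Clifford product $zgz'$ belongs to $G$ and lies over $s_zgs_{z'}$.

Let $S$ be one of the two half-spin modules. Its highest weight $\omega$ is fundamental, and its weight spaces are lines. As $n$ is even, all finite-dimensional $G$-modules are self-dual, and $S$ has a nondegenerate invariant bilinear form $\beta$, symmetric or skew. An element of $G$ acts on $S$ by a scalar exactly when it lies over $\pm1$, and the scalar is then $\pm1$.

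\subsection{}\label{ss:pure}
The {\em pure spinors} are the elements of the orbit of a highest weight vector. They include all weight vectors. The rule $\phi\mapsto L_\phi=\{v\in V\colon v\phi=0\}$ identifies the lines of pure spinors with one of the two families of $n$-dimensional isotropic subspaces of $V$, and
\begin{equation}\label{e:cartan}
\beta(\phi,\psi)\neq0\iff L_\phi\cap L_\psi=0.
\end{equation}
The group $G$ is transitive on the pairs of transversal members of this family.

Let $z\in\s$. The map $L\mapsto I=L\cap z^\perp$ is a bijection from our family onto the set of isotropic subspaces of $z^\perp$ of dimension $n-1$. The isotropic vectors of $I^\perp$ form the set $L\cup s_zL$. The group $\Spin(z^\perp)$ is transitive on the complete isotropic flags of $z^\perp$, and also on the pure spinors.

\subsection{}\label{ss:ufd}
Let $\mathcal C$ be the irreducible affine variety consisting of the pure spinors and zero, and let $R=\bigoplus_k R_k$ be its graded coordinate ring. Then $R_1=S^*$, and $R_2$ is the irreducible module of highest weight $2\omega$. Every finite tensor power of $R$ is a unique factorization domain. Indeed, $R^{\otimes k}$ is the ring of invariants, in the factorial ring $\C[G^k]$, of the stabilizer of a tuple of highest weight vectors, and this stabilizer is connected and has no nontrivial characters.

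\section{Comparing a rotation with its mirror image}

\subsection{}
To an operator $A\in\End S$ associate the element $q_A\in R_2$ given by
\[q_A(\phi)=\beta(\phi,A\phi),\qquad\phi\in\mathcal C.\]

\begin{lemma}\label{l:delta}
There is a $G$-invariant quadratic form $\Delta$ on $R_2$ such that $\Delta(q_A)=(\tr A)^2$ for all operators $A=\phi\,\beta(\psi,\cdot)$ with $\phi,\psi\in\mathcal C$.
\end{lemma}

\begin{proof}
The module $\End S\cong S\otimes S$ has exactly one irreducible submodule $E$ of highest weight $2\omega$. Let $\Pi$ be the equivariant projection onto $E$. The equivariant surjection $A\mapsto q_A$ has the same kernel as $\Pi$, so $\Delta(q_A)=\tr((\Pi A)^2)$ defines an invariant quadratic form.

Give $S$ a Hermitian product invariant under the compact group $\Spin(d)$. Then $\Pi$ is an orthogonal projection for the Hilbert--Schmidt product. Taking adjoints carries $E$ to a submodule isomorphic to $E^*\cong E$, hence to itself. Therefore $\Pi$ preserves self-adjointness.

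Let $P$ be the orthogonal projection of $S$ onto a weight line of a maximal torus of $\Spin(d)$. It has the form $\phi_0\,\beta(\psi_0,\cdot)$, where $\phi_0,\psi_0$ are pure spinors of opposite weights. As $R$ is a domain, $q_P\neq0$. Thus $\Pi P$ is nonzero and self-adjoint, and $\Delta(q_P)>0$. Rescale $\Delta$ to make this number $1$.

If $A=\phi\,\beta(\psi,\cdot)$ has nonzero trace, then by \ref{ss:pure} it is $G$-conjugate to $(\tr A)P$, and the formula holds. The remaining cases follow by continuity.
\end{proof}

For $g\in\SO(V)$ and $z\in\s$ put
\[N(g)=\Delta(q_g),\qquad N^*(g)=N(s_zgs_z).\]
These are polynomial class functions on $\SO(V)$, independent of the choice of lift and of $z$. If $g\in\SO(d)$ has an eigenvalue $\pm1$, then it commutes with a reflection, and so
\begin{equation}\label{e:mirror}
N(g)=N^*(g).
\end{equation}

\subsection{}
A matrix has {\em simple spectrum} if its complex eigenvalues are pairwise distinct. For an element of $\SO(V)$ this excludes the eigenvalues $\pm1$, whose multiplicities are even.

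\begin{lemma}\label{l:irr}
If $g\in\SO(V)$ has simple spectrum, then $q_g$ is a nonzero irreducible element of $R$.
\end{lemma}

\begin{proof}
Let $D$ be a maximal torus of $G$ containing $g$. Take two weight vectors $\phi_1,\phi_2\in S$ of opposite weights. The subspaces $L_{\phi_1}$ and $L_{\phi_2}$ are complementary and $g$-invariant, so they have dual bases $(e_i)$ and $(f_i)$ with $ge_i=\lambda_ie_i$ and $gf_i=\lambda_i^{-1}f_i$.

For a skew matrix $X$, the vectors $f_j+\sum_iX_{ij}e_i$ span a member $L(X)$ of our family. It is transversal to $L_{\phi_1}$, and it meets $L_{\phi_2}$ nontrivially exactly when $\Pf X=0$. It meets $gL(X)$ nontrivially exactly when $\Pf X'=0$, where
\[X'_{ij}=(1-\lambda_i\lambda_j)X_{ij}.\]
The factors $1-\lambda_i\lambda_j$ are nonzero and $n$ is even, so $\Pf X'$ does not vanish identically. By \eqref{e:cartan}, $q_g\neq0$.

Suppose $q_g$ is a product of two linear forms. It is invariant under the connected group $D$, so by unique factorization both forms are weight vectors, of opposite weights. We may therefore choose $\phi_1,\phi_2$ above so that $q_g=\beta(\phi_1,\cdot)\beta(\phi_2,\cdot)$. Now the irreducible polynomials $\Pf X$ and $\Pf X'$ have the same zeros, and are proportional. Comparing the coefficients of $X_{12}X_{34}X_{56}\cdots$ and $X_{13}X_{24}X_{56}\cdots$, we get
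\[(1-\lambda_1\lambda_2)(1-\lambda_3\lambda_4)=(1-\lambda_1\lambda_3)(1-\lambda_2\lambda_4).\]
This says that $(\lambda_1-\lambda_4)(\lambda_2-\lambda_3)=0$, a contradiction.
\end{proof}

\section{Joining orbits by generic rotations}

\subsection{}
To treat both examples at once, we let our groups act on $B\times\s$, where $B$ is a set. For the first example $B$ is a point. A {\em fibred map} is a bijection of $B\times\s$ of the form
\[\gamma(b,v)=(\gamma b,\gamma_bv),\qquad\gamma_b\in\SO(d).\]
The map $(b,v)\mapsto(b,-v)$, denoted $-1$, commutes with all fibred maps.

Let $\Gamma$ be a group of fibred maps containing $-1$. A {\em holonomy} of $\Gamma$ is a rotation $\gamma_b$, where $\gamma\in\Gamma\setminus\{\pm1\}$ and $\gamma b=b$. Call $\Gamma$ {\em chiral} if
\begin{enumerate}
\item[(C1)] every holonomy $g$ has simple spectrum, and $N(g)N^*(g)\neq0$;
\item[(C2)] $\prod_iN(g_i)\neq\prod_iN^*(g_i)$ for every nonempty finite sequence $(g_i)$ of holonomies, repetitions being allowed.
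\end{enumerate}
A chiral group acts freely. The group $\{\pm1\}$ is chiral, and so is the union of a chain of chiral groups.

\subsection{}
For the rest of this section, fix a chiral group $\Gamma$ and finitely many points $p_j,p_j'\in B\times\s$, $j\in J$, {\em no two of which lie in the same orbit}. We call them {\em ends}, and write an end as $p=(b_p,z_p)$. Put
\[T_j=\{t\in\SO(d)\colon tz_{p_j}=z_{p_j'}\},\qquad T=\prod_{j\in J}T_j.\]
Let $t_j$ be a variable ranging over $T_j$. We say that the {\em letter} $t_j$ goes from $p_j$ to $p_j'$, and that the letter $t_j^{-1}$ goes from $p_j'$ to $p_j$.

A {\em circuit} is an expression
\[W=\ell_1g_1\ell_2g_2\cdots\ell_mg_m,\qquad m\geq1,\]
in which the $\ell_i$ are letters and the rotations $g_i$ satisfy the following condition, with indices taken modulo $m$. If $\ell_i$ goes from $p$ and $\ell_{i+1}$ goes to $p'$, then $g_i=\gamma_{b_{p'}}$ for some $\gamma\in\Gamma$ with $\gamma b_{p'}=b_p$, and $\gamma\neq\pm1$ in case $p=p'$. The triples $(p,g_i,p')$ are the {\em junctions} of $W$. Observe that $p=p'$ exactly when $\ell_{i+1}=\ell_i^{-1}$, and that $g_i$ is then a holonomy.

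A circuit defines a polynomial map $T\to\SO(d)$. Any polynomial identity valid on $T$ holds on its complexification $T_\C$, where we can let the letters tend to infinity.

\subsection{}\label{ss:limit}
Consider a letter $t_j$ going from $p$ to $p'$, and let $H_j=\Spin(z_p^\perp)$. Choose dual bases $e_1,\ldots,e_{n-1}$ and $f_1,\ldots,f_{n-1}$ of two transversal maximal isotropic subspaces of $z_p^\perp$. Let $a(s)$, $s\in\C^\times$, be the one-parameter subgroup of $H_j$ with
\[a(s)e_i=s^{2(n-i)}e_i,\qquad a(s)f_i=s^{-2(n-i)}f_i.\]
Its weights on $S$ are the sums $\sum_{i<n}\pm(n-i)$, one for each choice of signs. The extreme weights $\pm M$, where $M=n(n-1)/2$, belong to pure spinors $u_\pm$. Here $u_+$ is annihilated by the $e_i$, and $u_-$ by the $f_i$. Normalize so that $\beta(u_-,u_+)=1$.

Fix a lift $t^0$ of an element of $T_j$. For $k,k'\in H_j$ put
\[t_j(s)=t^0k'a(s)k^{-1},\qquad\phi_p=ku_-,\qquad\phi_{p'}=t^0k'u_+,\]
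and, for $1\leq r\leq n-1$,
\[I_{p,r}=k\langle f_1,\ldots,f_r\rangle,\qquad I_{p',r}=t^0k'\langle e_1,\ldots,e_r\rangle.\]
Thus a point of the irreducible variety $\Omega=\prod_j(H_j\times H_j)$ gives a curve in $T_\C$, and gives each end $p$ a pure spinor $\phi_p$ and a complete flag in $I_{p,n-1}=L_{\phi_p}\cap z_p^\perp$. By \ref{ss:pure}, the spinors at the various ends can be prescribed arbitrarily and independently. The same is true of the flags. Write $W(s)$ for the value of a circuit along the curve.

If a letter $\ell$ goes from $p$ to $p'$, then on $S$ we have
\[s^{-M}\ell(s)\longrightarrow\pm\,\phi_{p'}\,\beta(\phi_p,\cdot)\qquad(s\to\infty).\]
So $s^{-mM}W(s)$ tends to an operator of the kind considered in Lemma \ref{l:delta}. Computing its trace, we obtain
\begin{equation}\label{e:N}
s^{-2mM}N(W(s))\longrightarrow\prod_{(p,g,p')}\beta(\phi_p,g\phi_{p'})^2,
\end{equation}
the product being over the junctions of $W$.

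In the Clifford algebra, a letter from $p$ to $p'$ satisfies $z_{p'}\ell z_p=\ell$. Replace $g$ with $z_pgz_{p'}$ at every junction $(p,g,p')$ of $W$. The result is $zWz$, where $z$ is the vector of the end to which $\ell_1$ goes. Hence
\begin{equation}\label{e:Nstar}
s^{-2mM}N^*(W(s))\longrightarrow\prod_{(p,g,p')}\beta(\phi_p,z_pgz_{p'}\phi_{p'})^2.
\end{equation}

Regard the factors $\beta(\cdot,\cdot)$ in \eqref{e:N} and \eqref{e:Nstar} as elements of a tensor power of $R$, with one copy of $R$ for each end. {\em Each of them is nonzero and irreducible.} For $p\neq p'$ it is a bilinear form of rank greater than one. For $p=p'$ we use (C1) and Lemma \ref{l:irr}, applied to $g$ and to $s_{z_p}gs_{z_p}$.

\begin{lemma}\label{l:product}
For a circuit $W$, neither $N(W)$ nor $N^*(W)$ vanishes identically on $T$. If $W_1,\ldots,W_k$ are circuits, $k\geq1$, and $h_1,\ldots,h_l$ are holonomies, $l\geq0$, then the equality
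\[\prod_iN(h_i)\prod_iN(W_i)=\prod_iN^*(h_i)\prod_iN^*(W_i)\]
does not hold identically on $T$.
\end{lemma}

\begin{proof}
The first statement follows from \eqref{e:N} and \eqref{e:Nstar}. Suppose the equality holds identically. Put $C=\prod_iN(h_i)$ and $C^*=\prod_iN^*(h_i)$; these numbers are nonzero. In the limit,
\begin{equation}\label{e:ufd}
C\prod\beta(\phi_p,g\phi_{p'})^2=C^*\prod\beta(\phi_p,z_pgz_{p'}\phi_{p'})^2,
\end{equation}
with the products running over the junctions of all the $W_i$. By \ref{ss:ufd}, the two sides have the same irreducible factors up to scalars.

Suppose some junction $(p,g,p')$ has $p\neq p'$. Its factor on the left is proportional to a factor on the right in the same two variables. After inverting the rotation of the latter if necessary, we can write it as $\pm\beta(\phi_p,z_pg'z_{p'}\phi_{p'})$, where $g'$, like $g$, comes from an element of $\Gamma$ carrying $b_{p'}$ to $b_p$. Pure spinors span $S$, so $g$ and $z_pg'z_{p'}$ are proportional on $S$. It follows that $\pm g=s_{z_p}g's_{z_{p'}}$ in $\SO(d)$, that is,
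\[\pm g(g')^{-1}=s_{z_p}\,s_{g'z_{p'}}.\]
The left side is a holonomy or $\pm1$, while the right side has nonzero fixed vectors. By (C1) both sides equal $1$, and $g'z_{p'}=\pm z_p$. Thus $p$ and $p'$ lie in the same orbit, contrary to our assumption.

So all the junctions have the form $(p,g_i,p)$, and the $g_i$ are holonomies. Write $g_i^*=z_pg_iz_p$. Unique factorization in \eqref{e:ufd} gives a permutation $\sigma$ and scalars $c_i$ with
\[q_{g_i}=c_i\,q_{g^*_{\sigma(i)}},\qquad C\prod_ic_i^2=C^*.\]
Applying $\Delta$, we get $N(g_i)=c_i^2N^*(g_{\sigma(i)})$. Consequently
\[C\prod_iN(g_i)=C^*\prod_iN^*(g_i),\]
which contradicts (C2).
\end{proof}

\subsection{}
It remains to reproduce the condition on the spectrum.

\begin{lemma}\label{l:flags}
Let $(p,g,p')$ be a junction. On a nonempty Zariski open subset of $\Omega$, the pairing $(v,gv')$ between $I_{p,r}$ and $I_{p',r}$ is nondegenerate for all $r\leq n-1$.
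\end{lemma}

\begin{proof}
The condition is open, so we need only satisfy it once. Suppose the pairing is degenerate for $r=n-1$. Then for some nonzero $v'\in I_{p',n-1}$ the isotropic vector $gv'$ is orthogonal to $I_{p,n-1}$, and so lies in $L_{\phi_p}$ or in $s_{z_p}L_{\phi_p}$. Since $v'\in L_{\phi_{p'}}$ and $s_{z_{p'}}v'=v'$, formula \eqref{e:cartan} shows that $\beta(\phi_p,g\phi_{p'})$ or $\beta(\phi_p,z_pgz_{p'}\phi_{p'})$ vanishes. Thus for $r=n-1$ the pairing is generically nondegenerate. If $p\neq p'$, we finish by taking the flags of two dual bases.

Let $p=p'$ and $z=z_p$. Some isotropic $v\in z^\perp$ has $(v,gv)\neq0$. Otherwise $(v,gv)=c(v,v)$ on $z^\perp$ for a constant $c$. Then $g+g^{-1}-2c$ maps $z^\perp$ into $\C z$ and has a kernel of dimension at least $d-2$, whereas the eigenvalues of $g+g^{-1}$ have multiplicity two. So on a generic $I_{p,n-1}$ our bilinear form is nondegenerate and not alternating.

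In dimension at least two, these two properties pass to a generic hyperplane. Indeed, a form with invertible matrix $Q$ is nondegenerate on $\ker\xi$ exactly when $\xi Q^{-1}\xi^{\top}\neq0$, and $Q^{-1}$ is not alternating if $Q$ is not. Also, a nonzero quadratic form vanishes on at most two hyperplanes. Descending one dimension at a time, we get the required flag.
\end{proof}

\begin{lemma}\label{l:simple}
For a circuit $W$, the discriminant of the characteristic polynomial of $W$ does not vanish identically on $T$.
\end{lemma}

\begin{proof}
Take a point of $\Omega$ satisfying Lemma \ref{l:flags} at all the junctions of $W$. Consider the Laurent polynomials $c_r(s)=\tr\Lambda^rW(s)$, where $W(s)$ acts on $V$, and put $D_r=\sum_{i\leq r}2(n-i)$.

Let $r\leq n-1$, and let $\ell$ go from $p$ to $p'$. Then $s^{-D_r}\Lambda^r\ell(s)$ tends to an operator of rank one: it pairs with the line $\Lambda^rI_{p,r}$ and has image $\Lambda^rI_{p',r}$. By our choice of the point, $\deg c_r=mD_r$. Furthermore, $\deg c_n\leq mD_{n-1}$ and $c_{d-r}=c_r$. The Newton polygon now shows that the eigenvalues of $W(s)$, as Puiseux series at infinity, have degrees
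\[\pm2m(n-1),\ \pm2m(n-2),\ \ldots,\ \pm2m,\ 0,\ 0.\]
Those of nonzero degree are simple and come in inverse pairs, so the last two have product $1$.

If the discriminant vanishes identically, these two are equal, and so are both $1$ or both $-1$. Then $\det(W(s)^2-1)=0$ for all $s$. Setting $s=1$ and varying the point of $\Omega$, we see that $\det(W^2-1)=0$ on a dense subset of $T_\C$, hence everywhere. By \eqref{e:mirror}, $N(W)=N^*(W)$ on $T$, contradicting Lemma \ref{l:product}.
\end{proof}

\section{The recursion on the sphere}

\subsection{}\label{ss:avoid}
Let $\cc$ be the cardinality of the continuum. Given fewer than $\cc$ nonzero complex polynomials in $k$ variables, every nonempty open subset of $\R^k$ has a point at which none of them vanishes: choose its coordinates algebraically independent over the field generated by the coefficients. The Cayley transform
\[\kappa(Y)=(1+Y)(1-Y)^{-1}\]
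is a rational map from real skew matrices onto a dense subset of the rotation group. Hence fewer than $\cc$ nonzero polynomial functions on a coset of $\SO(d-1)$ also have a common non-root.

Let $\Gamma\ni-1$ be a group of fibred maps, and let $t$ be a further fibred map. Call a word
\[t^{\epsilon_1}\gamma_1\cdots t^{\epsilon_m}\gamma_m,\qquad m\geq1,\quad\epsilon_i=\pm1,\quad\gamma_i\in\Gamma,\]
{\em cyclically reduced} if $\gamma_i\neq\pm1$ whenever $\epsilon_{i+1}=-\epsilon_i$, with indices taken modulo $m$. Every element of $\langle\Gamma,t\rangle$ is conjugate to an element of $\Gamma$ or to a cyclically reduced word. Conjugate fibred maps have conjugate holonomies, so these are the only elements for which (C1) and (C2) need checking.

\begin{theorem}\label{t:sphere}
Let $d\geq8$ be divisible by four. There is a free subgroup $F$ of $\SO(d)$, of rank $\cc$, such that $\{\pm1\}\times F$ acts sharply transitively on $\s^{d-1}$.
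\end{theorem}

\begin{proof}
Let $B$ be a point and fix $x\in\s$. Suppose $\Gamma\subseteq\SO(d)$ is chiral, $|\Gamma|<\cc$, and $y\in\s\setminus\Gamma x$. Apply the previous section with the two ends $x,y$. The circuits are then the cyclically reduced words. Lemmas \ref{l:product} and \ref{l:simple} supply fewer than $\cc$ nonzero polynomial functions on $T=\{t\colon tx=y\}$. Choose $t\in T$ at which none of them vanishes. The group $\langle\Gamma,t\rangle$ is chiral and moves $x$ to $y$. No cyclically reduced word equals $\pm1$, so modulo $\pm1$ the new group is the free product of the old one and $\langle t\rangle\cong\mathbb Z$.

Enumerate $\s$ as $(y_\alpha)_{\alpha<\cc}$ and put $\Gamma_0=\{\pm1\}$. If $y_\alpha\notin\Gamma_\alpha x$, form $\Gamma_{\alpha+1}$ by the step just described; otherwise let $\Gamma_{\alpha+1}=\Gamma_\alpha$. Take unions at limit ordinals. The recursion can always continue, because $|\Gamma_\alpha|\leq\max(|\alpha|,\aleph_0)<\cc$. The union of all the $\Gamma_\alpha$ is transitive and chiral, hence sharply transitive. The adjoined rotations freely generate the group $F$, and there are $\cc$ of them since $|\s|=\cc$.
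\end{proof}

For $d=4$, of course, a sharply transitive group is given by the unit quaternions.

\subsection{}
The passage to near-fields is immediate.

\begin{corollary}\label{c:near}
For every $d\geq8$ divisible by four there is a near-field of dimension $d$ over a central subfield $\R$. Its multiplicative group is isomorphic to $\R^\times\times F$, with $F$ free.
\end{corollary}

\begin{proof}
The group $\R^\times F\subseteq\GL_d(\R)$ is sharply transitive on $\R^d\setminus\{0\}$. For $u\neq0$ let $A_u$ be its element taking $x$ to $u$, and let $A_0=0$. Put $u\cdot v=A_uv$. Then $A_{u\cdot v}=A_uA_v$, so the nonzero vectors form a group isomorphic to $\R^\times\times F$, with identity $x$. Moreover, $u\cdot(v+w)=u\cdot v+u\cdot w$, and $(\lambda x)\cdot v=\lambda v=v\cdot(\lambda x)$ for $\lambda\in\R$.
\end{proof}

Adding the translations to $\R^\times F$, we also get a sharply $2$-transitive group of similarities of Euclidean $d$-space.

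\section{A manifold group without a Haar measure}

Now let $B=\RP$. Our fibred maps will cover projective transformations, which need not preserve any measure.

\subsection{}
On the base, a much simpler form of Lemma \ref{l:simple} is enough.

\begin{lemma}\label{l:base}
Let $a,a'\in\R^3$ be nonzero. Let $w(h)=h^{\epsilon_1}g_1\cdots h^{\epsilon_m}g_m$, where $m\geq1$, $\epsilon_i=\pm1$, and $g_i\in\GL_3(\R)$ has simple spectrum whenever $\epsilon_{i+1}=-\epsilon_i$, with indices taken modulo $m$. Then $w(h)$ has simple spectrum for some $h\in\GL_3(\R)$ with $ha=a'$.
\end{lemma}

\begin{proof}
Take bases $u,a,v$ and $u',a',v'$, and let $h_s$ send $u,a,v$ to $su',a',s^{-1}v'$. As $s\to\infty$, the operator $s^{-1}h_s$ tends to one with image $\langle u'\rangle$ and kernel $\langle a,v\rangle$. Likewise, $s^{-1}h_s^{-1}$ tends to one with image $\langle v\rangle$ and kernel $\langle a',u'\rangle$. So $\tr w(h_s)$ has degree $m$, provided that no $g_i$ sends the image belonging to $h^{\epsilon_{i+1}}$ into the kernel belonging to $h^{\epsilon_i}$.

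This holds for generic $u',v$. For $\epsilon_{i+1}=\epsilon_i$ it is clear, as $u'$ and $v$ vary independently. For $\epsilon_{i+1}=-\epsilon_i$, suppose for instance that $g_iv\in\langle a,v\rangle$ for all $v$ independent of $a$. Then $g_i$ preserves every plane containing $a$, and so has a multiple eigenvalue, contrary to the hypothesis.

In the same way $\tr w(h_s)^{-1}$ generically has degree $m$, while $\det w(h_s)$ is a nonzero constant. The eigenvalues of $w(h_s)$ therefore have degrees $m,0,-m$, and are distinct for large $s$.
\end{proof}

\subsection{}
Call a chiral group $\Gamma$ of fibred maps of $\RP\times\s$ {\em projective} if its elements are real analytic and each $\gamma\neq\pm1$ acts on $\RP$ by a matrix with simple spectrum. Such a $\gamma$ fixes at most three points of $\RP$.

\begin{lemma}\label{l:step}
Let $\Gamma$ be a projective chiral group with $|\Gamma|<\cc$, and let $(a,x)$ and $(a',y)$ lie in different orbits. There is a fibred map $t$ with $t(a,x)=(a',y)$ such that $\langle\Gamma,t\rangle$ is a projective chiral group. Its base map can be chosen arbitrarily close to any projective transformation taking $a$ to $a'$.
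\end{lemma}

\begin{proof}
We seek $t$ in the form $t(b,v)=(hb,c(b)v)$. By Lemma \ref{l:base} and \ref{ss:avoid}, we can choose $h$, with $ha=a'$ and in any prescribed open set of such maps, so that every cyclically reduced word acts on $\RP$ with simple spectrum.

Consider the holonomy of a cyclically reduced word at one of its fixed points in $\RP$. It is a product of rotations $\gamma_b$, $\gamma\in\Gamma$, and of the unknown rotations $c(p)^{\pm1}$, for finitely many points $p$. Let $P$ consist of $a$ and all the points $p$ arising in this way. Then $|P|<\cc$. Conditions (C1) and (C2) for $\langle\Gamma,t\rangle$ require the non-vanishing of fewer than $\cc$ polynomials, each in finitely many of the unknowns $c(p)$, $p\in P$. These unknowns range over $\SO(d)$, subject only to $c(a)x=y$.

None of the polynomials is identically zero. To see this, for each point $p$ involved choose two ends, one over $p$ and one over $hp$, using $(a,x)$ and $(a',y)$ when $p=a$. Orbits have fewer than $\cc$ points, so all the ends can be taken in different orbits. Restrict $c(p)$ to be a letter from the first end to the second. The holonomies of cyclically reduced words become circuits, and Lemmas \ref{l:product} and \ref{l:simple} apply.

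It remains to find an analytic map $c$ with suitable values. Embed $\RP$ analytically in a Euclidean space. By \ref{ss:avoid}, some affine function $u\colon\RP\to(0,1)$ is injective on $P$. Let $\rho(b)$ be the squared sine of the angle between the lines $a$ and $b$. Use an orthonormal basis of $\R^d$ whose first vector is $x$, and fix distinct positive integers $m_{ij}$, $i<j$. For $\tau\in\R$ define a skew matrix $Y(b)$ by
\[Y_{ij}(b)=\begin{cases}\rho(b)\exp\exp\bigl(\tau(m_{ij}+u(b))\bigr),&1=i<j,\\ \exp\exp\bigl(\tau(m_{ij}+u(b))\bigr),&1<i<j.\end{cases}\]
Put $c(b)=t^0\kappa(Y(b))$, where $t^0$ is a fixed rotation taking $x$ to $y$. The map $c$ is analytic, and $c(a)x=y$.

After clearing denominators, each of our polynomials becomes a nonzero polynomial in finitely many functions $\exp\exp(\alpha\tau)$, with distinct $\alpha>0$. As $\tau\to+\infty$, each of these functions outgrows all powers of those with smaller $\alpha$, so a single monomial dominates. We thus have a nonzero analytic function of $\tau$, which has countably many zeros. Altogether fewer than $\cc$ values of $\tau$ are excluded, and any other value will do.
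\end{proof}

\begin{theorem}\label{t:haar}
The manifold $\RP\times\s^7$ has a group structure whose right translations are real analytic diffeomorphisms, and for which no Borel probability measure is right invariant.
\end{theorem}

\begin{proof}
Take $d=8$ and fix a point $o=(a,x)$. Run the recursion of Theorem \ref{t:sphere}, with Lemma \ref{l:step} as the step. Let the first target be $(a,y)$, where $y\neq\pm x$, and choose the first base map $h$ to have three distinct positive eigenvalues. We obtain a sharply transitive group $\Gamma$ of analytic diffeomorphisms. Let $\gamma^\eta$ be its element taking $o$ to $\eta$. The rule $\xi\cdot\eta=\gamma^\eta(\xi)$ defines a group structure whose right translations are the elements of $\Gamma$.

A right invariant probability measure would project to a $\Gamma$-invariant measure $\nu$ on $\RP$. Every forward orbit of $h$ converges to one of its three fixed points, so by the Poincar\'e recurrence theorem $\nu$ is carried by these points. In particular, $\nu$ has an atom. As $\Gamma$ is transitive on $\RP$, all points then have the same positive mass, which is impossible.
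\end{proof}

\section{Concluding remarks}

\subsection{}
For odd $d\geq3$, every rotation of $\R^d$ has an axis, and there is no sharply transitive subgroup of $\SO(d)$. The dimensions $d=6,10,14,\ldots$ remain undecided. Here the mirror image of a rotation is conjugate to its inverse, so for any class function $N$ condition (C2) fails on the pair $g,g^{-1}$. Does $\SO(6)$ have a subgroup acting sharply transitively on $\s^5$? Is there a real near-field of dimension six?

\subsection{}
The continuous real near-fields all arise from $\R$, $\C$ or the quaternions by Dickson's method of twisting the multiplication with automorphisms. We have not determined whether the near-fields of Corollary \ref{c:near} can arise in this way from some skew field.

\subsection{}
The manifold of Theorem \ref{t:haar} has dimension nine. What is the least dimension of a closed manifold which is a right topological group without a Haar measure? Can such a manifold be a sphere?

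\end{document}
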